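\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\lec}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{A scale-invariant regularity condition for the 3D Navier-Stokes equations in terms of any two components of the strain and the vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The velocity gradient of a three-dimensional flow is made up of six entries of the strain and three components of the vorticity. We prove that a Leray-Hopf weak solution of the incompressible Navier-Stokes equations is regular as soon as any two of these nine quantities belong to $L^4_tL^2_x$, or to $L^q_t\dot H^{2/q-1/2}_x$ for some $q\in[2,4]$. These conditions are invariant under the scaling of the equations. In particular, two shear strains suffice, and so do the two entries $\p_1u_2$ and $\p_2u_1$ of the gradient.
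\end{abstract}

\section{Introduction}
This paper concerns the question of which parts of the velocity gradient control the regularity of a solution to the Navier-Stokes equations
\begin{equation}\label{NSE}
\begin{split}
\p_tu-\Delta u+u\cdot\na u+\na\pi&=0,\\
\dv u&=0
\end{split}
\end{equation}
in $\RR^3\times(0,\infty)$. Denote the strain by $S_{ij}:=\frac12(\p_iu_j+\p_ju_i)$ and the vorticity by $\omega:=\operatorname{curl}u$. We prove that any two of their components are enough.

\begin{thm}\label{thm_main}
Let $u$ be a Leray-Hopf weak solution of \eqref{NSE}, and let $f=(f_1,f_2)$ consist of any two distinct members of the list
\begin{equation}\label{list}
S_{11},\quad S_{22},\quad S_{33},\quad S_{12},\quad S_{13},\quad S_{23},\quad\omega_1,\quad\omega_2,\quad\omega_3.
\end{equation}
If $T\in(0,\infty)$ and
\begin{equation}\label{hyp}
f\in L^q\bigl((0,T);\dot H^{\frac2q-\frac12}\bigr)
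\end{equation}
for some $q\in[2,4]$, then $u$ is regular on $\RR^3\times(0,T]$. In particular, this is the case if $f\in L^4((0,T);L^2)$.
\end{thm}

Function spaces and integrals are taken over $\RR^3$ unless indicated otherwise. The norm in \eqref{hyp} is invariant under the scaling $u\mapsto\ell u(\ell x,\ell^2t)$.

The classical scale-invariant conditions involve the whole velocity or its whole gradient. They are $u\in L^q_tL^p_x$ with $2/q+3/p=1$ and $p>3$, due to Prodi, Serrin, and Ladyzhenskaya (see \cite{RRS}), and $\na u\in L^q_tL^p_x$ with $2/q+3/p=2$ and $p\in(3/2,\infty)$, due to Beir\~ao da Veiga \cite{BdV}. Three suitably placed entries of the gradient are also known to suffice at the critical scaling. For the column $\p_3u$ this was shown by Kukavica and Ziane \cite{KZ}, and the range of exponents was completed in \cite{CFZ,CCZ}. For the row $\na u_3$ it was shown in \cite{CZ,CZZ,HLLZ}, in the scale of spaces that appears in \eqref{hyp}; see \cite{CW,WWZ} for conditions on $u_3$ itself. For the row $(S_{13},S_{23},S_{33})$ of the strain it follows from the criterion on the middle eigenvalue of $S$, see Neustupa and Penel \cite{NP} and Miller \cite{M1}. In contrast, the known conditions on a single entry, such as those of Cao and Titi \cite{CT}, are not scale invariant. We refer to \cite{M2} for a survey.

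Two quantities have been known to suffice at the critical scaling only for special pairs. Chae and Choe \cite{CC} treated two components of $\omega$, and Penel and Pokorn\'y \cite{PP} treated two diagonal entries of $S$. The latter result also covers $(S_{33},S_{12})$, by a rotation, and $(\omega_3,S_{33})$, by the planar div-curl estimate. For the pair $(\p_1u_2,\p_2u_1)$, the criterion in \cite{PP} requires in addition that $u_3$ lie in a Serrin class, and so does its refinement in terms of $\omega_3$ by Zhang \cite{Z}.

The results just mentioned account for $12$ of the $36$ pairs that can be formed from \eqref{list}. To our knowledge, Theorem~\ref{thm_main} is the first scale-invariant criterion for the other $24$, which up to a permutation of the axes are
\begin{equation}\label{new_pairs}
(S_{13},S_{23}),\qquad(S_{33},S_{13}),\qquad(\omega_3,S_{12}),\qquad(\omega_3,S_{11}),\qquad(\omega_3,S_{13}).
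\end{equation}
The first two show that any one entry may be dropped from the condition on a row of the strain. The third is equivalent to $(\p_1u_2,\p_2u_1)$, so that in $L^4_tL^2_x$ the assumption on $u_3$ in \cite{PP} can be removed.

We do not obtain the classes $L^q_tL^p_x$ with $2/q+3/p=2$ and $p\neq2$ for all pairs. We also leave open whether a single member of \eqref{list} is sufficient at the critical scaling.

The proof rests on a bound for the enstrophy production $\int\omega\cdot S\omega$ that is linear in $f$. The difficulty is that $f$ and $\dv u$ do not form an elliptic system for $u$. They control the Fourier transform $\hat u$ only away from a cubic cone, which for the pairs \eqref{new_pairs} is a union of planes, double planes, and a circular cone. Frequencies that lie near the same sheet of this set are handled by cancellations in the nonlinearity, one of which is analogous to the null form estimates of Klainerman and Machedon \cite{KM}. When two frequencies lie near transversal sheets, each of them gains half a power of $f$. For this step we use the Cauchy-Schwarz method for weighted convolutions from the theory of dispersive equations, as systematized by Tao \cite{T}.

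\section{Proof of Theorem~\ref{thm_main}}
By a Leray-Hopf weak solution we mean a weak solution in $L^\infty_tL^2_x\cap L^2_t\dot H^1_x$ that satisfies the energy inequality starting from almost every time. We write $A\lec B$ if $A\leq CB$ with an absolute constant $C$, and $A\sim B$ if $A\lec B\lec A$. The subscript $h$ refers to the first two components, as in $u_h=(u_1,u_2)$ and $\na_h=(\p_1,\p_2)$.

The theorem is a consequence of the following inequality, which does not involve time.

\begin{prop}\label{prop_main}
Let $u\in\bigcap_{n\geq0}H^n$ be a real divergence-free vector field, let $f$ consist of two distinct members of \eqref{list}, and let $s\in[0,1/2]$. Then
\begin{equation}\label{main_ineq}
\left|\int\omega\cdot S\omega\right|\lec\|f\|_{\dot H^s}\|\na u\|_{L^2}^{\frac12+s}\|\Delta u\|_{L^2}^{\frac32-s}.
\end{equation}
\end{prop}

We first fix the notation for its proof. Both sides of \eqref{main_ineq} are cubic in $u$ and are unchanged by the dilations $u\mapsto u(\ell\,\cdot)$. We may therefore assume that
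\begin{equation}\label{normal}
\|\na u\|_{L^2}=\|\Delta u\|_{L^2}=1.
\end{equation}
Set
\[
I:=\int\omega\cdot S\omega,\qquad F:=\|f\|_{\dot H^s},
\]
and write $A\simeq B$ if $|A-B|\lec F$. The claim is then that $I\simeq0$.

For a frequency $\xi=(a,b,c)$ we let
\[
r:=(a^2+b^2)^{\frac12},\qquad d:=\bigl|r-|c|\bigr|,\qquad U:=|\hat u(\xi)|,\qquad\eps:=\frac{|\hat f(\xi)|}{U},
\]
with $\eps:=0$ where $U=0$. Given a function $\nu=\nu(\xi)\geq0$, we also let
\[
\chi_\nu:=\min\{1,\eps/\nu\}^{\frac23}.
\]
Trilinear integrals will be expressed, by Plancherel's theorem, as integrals over
\[
\Gamma:=\{(\xi_1,\xi_2,\xi_3)\in(\RR^3)^3\colon\xi_1+\xi_2+\xi_3=0\}
\]
with respect to the Lebesgue measure in any two of the three frequencies. A subscript $k$ on a function of the frequency, as in $a_k$, $r_k$, $U_k$, or $\eps_k$, denotes its value at $\xi_k$. The subscripts on $u$, $\omega$, $S$, and $\p$ remain Cartesian indices. We put
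\[
\lambda_k:=|\xi_k|,\qquad\lambda:=\min_k\lambda_k,\qquad\Lambda:=\max_k\lambda_k.
\]
The two largest $\lambda_k$ are comparable on $\Gamma$, and so $\lambda_1\lambda_2\lambda_3\sim\lambda\Lambda^2$. We call a weight $\sigma\geq0$ on $\Gamma$ \emph{admissible} if
\[
\int_\Gamma\sigma\,U_1U_2U_3\lec F.
\]
In pointwise estimates on $\Gamma$ we ignore null sets and the set where $U_1U_2U_3=0$. We need two families of admissible weights. They are given by the next lemma, which we prove at the end of the paper.

\begin{lemma}[Admissible weights]\label{lem_weights}
Assume \eqref{normal}.
\begin{itemize}
\item[(i)] Let $m(\xi,N)\geq0$ be nondecreasing in $N>0$, and suppose that
\begin{equation}\label{m_cond}
\int_Qm(\xi,N)^2\dd\xi\lec N^3\qquad\text{for every cube $Q$ of side $N$.}
\end{equation}
Then $\Lambda^2m(\xi_j,\lambda)\,\eps_i$ is admissible for all $i,j\in\{1,2,3\}$.
\item[(ii)] Let $\nu,\nu'$ be two distinct functions among $|a|,|b|,|c|$, or let $(\nu,\nu')=(|a|,d)$. Then
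\[
\lambda_1\lambda_2\lambda_3\left(\frac{\Lambda}{\min\{\lambda_i,\lambda_j\}}\right)^{\frac23}\chi_\nu(\xi_i)\,\chi_{\nu'}(\xi_j)
\]
is admissible for all $i\neq j$.
\end{itemize}
\end{lemma}

Part (i) with $m=1$ shows that
\begin{equation}\label{basic}
\int\p^\alpha g\;\p^\beta u_i\;\p^\gamma u_j\simeq0\qquad\text{if }|\hat g|\lec|\hat f|\text{ and }|\alpha|+|\beta|+|\gamma|=2.
\end{equation}
In particular, we may discard from $I$ every term that contains a component of $f$ as a factor.

\begin{proof}[Proof of Proposition~\ref{prop_main}]
Since $\det\na u=\det S+\frac14\omega\cdot S\omega$ and $\int\det\na u=0$, we have Betchov's identity \cite{Be}
\begin{equation}\label{betchov}
I=-4\int\det S.
\end{equation}
The quantity $I$ is invariant under orthogonal changes of coordinates. After permuting the axes, $f$ is thus one of the five pairs \eqref{new_pairs} or one of the four pairs in Case~1.

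\medskip
\noindent\emph{Case 1: $f=(\omega_1,\omega_2)$, $(\omega_3,S_{33})$, $(S_{11},S_{22})$, or $(S_{33},S_{12})$.}
For the first pair we have $I\simeq\int\omega_3^2\,\p_3u_3$. The identity $-\Delta u_3=\p_1\omega_2-\p_2\omega_1$ gives $|\xi||\hat u_3|\lec|\hat f|$, and so \eqref{basic} applies. Whenever $\omega_3$ is a component of $f$, we have
\begin{equation}\label{horizontal}
I\simeq\sum_{i,j=1}^2\int\omega_i\,\p_iu_j\,\omega_j.
\end{equation}
For the second pair, $f$ gives the planar curl and divergence of $u_h$. Hence $r|\hat u_h|\lec|\hat f|$, and \eqref{basic} applies to \eqref{horizontal}.

For the third pair, incompressibility shows that all diagonal entries of $S$ are linear combinations of $f_1$ and $f_2$. Therefore $I\simeq-8\int S_{12}S_{23}S_{13}$, by \eqref{betchov}, and
\[
|\hat u_1|\lec\chi_{|a|}U,\qquad|\hat u_2|\lec\chi_{|b|}U,\qquad|\hat u_3|\lec\chi_{|c|}U.
\]
Each of the eight monomials in $S_{12}S_{23}S_{13}$ contains at least two different components of $u$, so Lemma~\ref{lem_weights}(ii) gives $I\simeq0$. The fourth pair reduces to the third, because a rotation by $\pi/4$ about the $x_3$-axis turns the first two diagonal entries of $S$ into $-\frac12S_{33}\pm S_{12}$.

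\medskip
\noindent\emph{Case 2: $f=(S_{13},S_{23})$.}
Write $w:=u_3$ and $A:=(\p_ju_i)_{i,j=1}^2$. We have $\p_3u_h=-\na_hw+2f$. Taking the planar curl and divergence of this identity gives
\begin{equation}\label{wave}
\p_3\omega_3=2(\p_1f_2-\p_2f_1),\qquad\Box w:=\Delta_hw-\p_3^2w=2(\p_1f_1+\p_2f_2).
\end{equation}
By \eqref{betchov} and $S_{11}S_{22}-S_{12}^2=\det A-\frac14\omega_3^2$,
\[
I\simeq\int\p_3w\,\omega_3^2-4\int\p_3w\det A.
\]
The first integral equals $-2\int w\,\omega_3\,\p_3\omega_3\simeq0$. For the second, set
\[
J_1:=\int\p_3w\,|\na_hw|^2,\qquad J_2:=\int\na_hw\cdot A\na_hw,\qquad J_3:=\int(\p_3w)^3.
\]
The adjugate of $A$ is $-(\p_3w)\mathrm{Id}-A$, and so
\[
\det\na u=\p_3w\det A+\na_hw\cdot\bigl((\p_3w)\mathrm{Id}+A\bigr)\p_3u_h.
\]
Integrating, we obtain $\int\p_3w\det A\simeq J_1+J_2$. On the other hand, integration by parts and $\p_1u_1+\p_2u_2=-\p_3w$ give
\[
\begin{split}
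\int(u_h\cdot\na_hw)\,\Box w&=-J_2-\tfrac12J_1+\int(\p_3u_h\cdot\na_hw)\,\p_3w+\tfrac12J_3\simeq-J_2-\tfrac32J_1+\tfrac12J_3,\\
\int w\,\p_3w\,\Box w&=-\tfrac12J_1+\tfrac12J_3.
\end{split}
\]
Both left-hand sides are $\simeq0$, by \eqref{wave} and \eqref{basic}. Subtracting yields $J_1+J_2\simeq0$, and hence $I\simeq0$.

\medskip
\noindent\emph{Case 3: $f=(S_{33},S_{13})$.}
In this case \eqref{betchov} gives
\[
I\simeq4\int S_{11}S_{23}^2=\int\p_1u_1(\p_3u_2)^2+\int\p_1u_1(\p_2u_3)^2+2\int\p_1u_1\,\p_3u_2\,\p_2u_3=:I_1+I_2+I_3.
\]
Since $\p_1u_1=-\p_2u_2-S_{33}$, two integrations by parts show that
\[
I_1\simeq-\int\p_2u_2(\p_3u_2)^2=2\int u_2\,\p_3u_2\,\p_2\p_3u_2=-\int u_2^2\,\p_2\p_3^2u_2.
\]
Here $\p_2\p_3^2u_2=(\p_1^2-\p_3^2)S_{33}-2\p_1\p_3S_{13}$, and so $I_1\simeq0$ by \eqref{basic}.

For $I_2$ and $I_3$, let $\rho:=|a|+|c|$. From $|c\hat u_3|\leq|\hat f|$ and $|c\hat u_1+a\hat u_3|\leq2|\hat f|$ we get
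\[
|a||\hat u_3|^2\leq|\hat u_3|\bigl(|c\hat u_1|+2|\hat f|\bigr)\leq3U|\hat f|,\qquad c^2|\hat u_1|\leq|ac\hat u_3|+2|c||\hat f|\leq2\rho|\hat f|.
\]
Together with $|c||\hat u_3|^2\leq U|\hat f|$, this implies
\begin{equation}\label{half}
|\hat u_3|\lec(\eps/\rho)^{\frac12}U,\qquad|c\hat u_1|\lec(\eps\rho)^{\frac12}U.
\end{equation}
The function $m(\xi,N):=1+(N/\rho)^{1/2}$ satisfies \eqref{m_cond}, because the integral of $1/\rho$ over any square of side $N$ in the $(a,c)$-plane is $\lec N$. We also have $\lambda_i^{1/2}\lambda_j\lambda_k\leq\lambda^{1/2}\Lambda^2$ whenever $\{i,j,k\}=\{1,2,3\}$.

We give the three factors in $I_2$ and $I_3$ the frequencies $\xi_1,\xi_2,\xi_3$, in the order written. In $I_2$ we may assume by symmetry that $\rho_2\geq\rho_3$, so that $|a_1|\leq\min\{\lambda_1,2\rho_2\}\lec(\lambda_1\rho_2)^{1/2}$. By \eqref{half}, the integrand on $\Gamma$ is bounded by a constant times $U_1U_2U_3$ times
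\[
|a_1|\lambda_2\lambda_3\left(\frac{\eps_2\eps_3}{\rho_2\rho_3}\right)^{\frac12}\lec\Lambda^2m(\xi_3,\lambda)(\eps_2+\eps_3).
\]
In $I_3$ we use $|c_2|\leq|c_1|+|c_3|$ and $\rho_1\leq\rho_3+2\lambda_2$. The corresponding weight is then
\[
\lambda_1\lambda_3\left(\frac{\rho_1\eps_1\eps_3}{\rho_3}\right)^{\frac12}+\lambda_1\lambda_3\eps_3\lec\Lambda^2m(\xi_3,\lambda)(\eps_1+\eps_3).
\]
Both weights are admissible by Lemma~\ref{lem_weights}(i).

\medskip
\noindent\emph{Case 4: $f=(\omega_3,S_{12})$.}
Now $\p_1u_2$ and $\p_2u_1$ are linear combinations of $f_1$ and $f_2$, and \eqref{horizontal} becomes
\[
I\simeq\int\p_1u_1\,\omega_1^2+\int\p_2u_2\,\omega_2^2.
\]
The two terms are exchanged by swapping $x_1$ and $x_2$, so we only consider the first. We have $|b\hat u_1|\lec|\hat f|$, and the identity
\[
\p_1\p_3\omega_1=-\p_1^2(\p_2u_1)-(\p_2^2+\p_3^2)(\p_1u_2)
\]
shows that $|ac\,\hat\omega_1|\lec|\xi|^2|\hat f|$. Consequently
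\[
|\hat u_1|\lec\chi_{|b|}U,\qquad|\hat\omega_1|\lec|\xi|U\min\left\{1,\frac{\eps|\xi|}{|ac|}\right\}\leq|\xi|U\left(\frac{|\xi|}{|a|}\right)^{\frac23}\chi_{|c|}.
\]
Let $\xi_1$ be the frequency of $u_1$. By symmetry we may assume that $|a_2|\geq|a_3|$, so that $|a_1|\leq2|a_2|$. The resulting weight is
\[
|a_1|\lambda_2\lambda_3\left(\frac{\lambda_2}{|a_2|}\right)^{\frac23}\chi_{|b|}(\xi_1)\chi_{|c|}(\xi_2)\lec\lambda_1\lambda_2\lambda_3\left(\frac{\lambda_2}{\lambda_1}\right)^{\frac23}\chi_{|b|}(\xi_1)\chi_{|c|}(\xi_2),
\]
which is admissible by Lemma~\ref{lem_weights}(ii).

\medskip
\noindent\emph{A reduction for the last two cases.}
Suppose that $\omega_3$ is a component of $f$. Let
\[
e:=\frac{(a,b)}r,\qquad e^\perp:=\frac{(-b,a)}r,\qquad V:=\frac{|\hat\omega_h\cdot e^\perp|}{|\xi|},\qquad W:=\frac{|\hat\omega_h\cdot e|}{|\xi|},
\]
so that $V,W\leq U$. The definition of $\omega_3$, the identity $\dv\omega=0$, and the Biot-Savart law give, respectively,
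\begin{equation}\label{polar}
r|\hat u_h\cdot e^\perp|\leq|\hat f|,\qquad rW\leq|\hat f|,\qquad|\hat u_h\cdot e|=\frac{|c|}{|\xi|}V.
\end{equation}
On $\Gamma$, the number $D:=|a_ib_j-a_jb_i|=r_ir_j|e_i\cdot e_j^\perp|$ is the same for all $i\neq j$. The integrand on $\Gamma$ that corresponds to \eqref{horizontal} has modulus
\[
r_1\,|e_1\cdot\hat\omega_h(\xi_2)|\,|\hat u_h(\xi_1)\cdot\hat\omega_h(\xi_3)|.
\]
The component of $\hat u_h(\xi_1)$ along $e_1^\perp$ contributes at most $\Lambda^2\eps_1U_1U_2U_3$, by \eqref{polar}. Hence
\[
|I|\lec F+\int_\Gamma r_1\frac{|c_1|}{\lambda_1}V_1\prod_{k=2}^3\lambda_k\left(\frac{D}{r_1r_k}V_k+W_k\right).
\]
Since $D\leq r_2r_3$, $r_1\leq r_2+r_3$, and $r_kW_k\leq\eps_kU_k$, each term that contains $W_2$ or $W_3$ is at most $\Lambda^2(\eps_2+\eps_3)U_1U_2U_3$. We are left with
\begin{equation}\label{reduced}
|I|\lec F+\int_\Gamma\sigma\,V_1V_2V_3,\qquad\text{where}\quad\sigma:=\delta\,\frac{|c_1|}{\lambda_1}\lambda_2\lambda_3,\quad\delta:=\frac{D^2}{r_1r_2r_3}.
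\end{equation}

Let $\theta:=|a|/r$. At each point of $\Gamma$, choose an index $j$ that maximizes $\theta_j$ and an index $i$ that maximizes $d_i$. We claim that
\begin{equation}\label{null}
\delta\lec\frac{a_j^2}{r_j},\qquad\delta\lec\lambda\theta_j^2,\qquad\delta\lec d_i.
\end{equation}
As $\delta$ is symmetric, we may verify this assuming that $r_1\geq r_2\geq r_3$. Then
\[
\delta=r_3|e_3\cdot e_1^\perp||e_3\cdot e_2^\perp|\leq r_3(\theta_3+\theta_1)(\theta_3+\theta_2)\leq4r_3\theta_j^2,
\]
which gives the first two bounds. Next, $D/2$ is the area of a triangle with sides $r_1,r_2,r_3$, and so Heron's formula yields
\[
4D^2=(r_1+r_2+r_3)(r_1+r_2-r_3)(r_1-r_2+r_3)(r_2+r_3-r_1)\leq12\,r_1r_2r_3\,(r_2+r_3-r_1).
\]
The last factor is the smallest of the numbers $|\pm r_1\pm r_2\pm r_3|$. Since $c_1+c_2+c_3=0$, it is at most $|\sum_k(r_k\operatorname{sgn}c_k-c_k)|\leq d_1+d_2+d_3$. This proves \eqref{null}.

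\medskip
\noindent\emph{Case 5: $f=(\omega_3,S_{11})$.}
We have $a\hat u_1=\frac{a^2}r\,\hat u_h\cdot e-\frac{ab}r\,\hat u_h\cdot e^\perp$, and so \eqref{polar} gives
\[
\mu V\lec|\hat f|,\qquad\text{where}\quad\mu:=\frac{a^2|c|}{r|\xi|}.
\]
By \eqref{reduced} and Lemma~\ref{lem_weights}(i), it suffices to show that $\sigma\lec\Lambda^2\max_k\mu_k$. If $j=1$ or $|c_j|\geq r_j$, the first bound in \eqref{null} gives $\sigma\lec\Lambda^2\mu_j$. Otherwise we may assume by symmetry that $j=2$, and we have $r_2\sim\lambda_2$. The second bound in \eqref{null} and the inequality $\lambda\lambda_3\leq2\lambda_1\lambda_2$ then give
\[
\sigma\lec\theta_2^2\lambda_2^2|c_1|\lec a_2^2|c_1|.
\]
Since $a_1+a_2+a_3=0$, at least two indices $l$ satisfy $|a_l|\geq\frac12\max_k|a_k|$. Likewise, at least two satisfy $|c_l|\geq\frac12\max_k|c_k|$. Some index $l$ therefore has both properties, and for this index $\sigma\lec a_l^2|c_l|\leq\Lambda^2\mu_l$.

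\medskip
\noindent\emph{Case 6: $f=(\omega_3,S_{13})$.}
Up to a factor of $\sqrt{-1}$, the symbols of $\dv u$, $\omega_3$, and $2S_{13}$ are the rows $(a,b,c)$, $(-b,a,0)$, and $(c,0,a)$. Their determinant is $a(r^2-c^2)$, so Cramer's rule gives $|a||r^2-c^2|U\lec|\xi|^2|\hat f|$. In other words,
\begin{equation}\label{cramer}
\kappa d\lec\eps,\qquad\text{where}\quad\kappa:=|a|/|\xi|.
\end{equation}
By \eqref{reduced}, it suffices to show that $\Lambda^2\delta$ is admissible. We divide $\Gamma$ into three regions.

The first region is where $|c_j|\geq2r_j$. There $d_j\sim\lambda_j$, and so \eqref{null} and \eqref{cramer} give $\delta\lec|a_j|\lec\eps_j$. Thus Lemma~\ref{lem_weights}(i) applies. Outside this region we have $\theta_j\leq3\kappa_j$, and hence
\begin{equation}\label{null2}
\delta\lec\min\{\lambda\kappa_j^2,d_i\}.
\end{equation}

The second region is where $|c_j|<2r_j$ and $\kappa_j\leq4\kappa_i$. There \eqref{null2} and \eqref{cramer} give
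\[
\delta\lec\min\{\lambda\kappa_i^2,d_i\}\lec m(\xi_i,\lambda)\,\eps_i,\qquad\text{where}\quad m(\xi,N):=\min\left\{\frac{N\kappa}{d},\frac1\kappa\right\}.
\]
We check \eqref{m_cond} for this $m$. If $|c|\geq2r$, then $m\lec N/|\xi|$, and $\int_Q|\xi|^{-2}\dd\xi\lec N$. If $|c|<2r$, then $\kappa$ is comparable to $\theta$, which does not depend on $c$. For fixed $(a,b)$ we thus have
\[
\int_{|c|<2r}m^2\dd c\lec\int_0^\infty\min\left\{\frac{N\theta}{\tau},\frac1\theta\right\}^2\dd\tau=2N.
\]
Integrating in $(a,b)$ proves \eqref{m_cond}, and Lemma~\ref{lem_weights}(i) applies again.

The third region is where $|c_j|<2r_j$ and $\kappa_j>4\kappa_i$. There $i\neq j$, and we let $k$ be the remaining index. If we had $\lambda_k\leq\lambda_j/6$, then $|a_k|\leq\theta_j\lambda_k\leq|a_j|/2$. This would give $|a_i|\geq|a_j|/2$ and $\lambda_i\leq2\lambda_j$, and so $\kappa_i\geq\kappa_j/4$, a contradiction. Therefore $\lambda\sim\min\{\lambda_i,\lambda_j\}$. Moreover, \eqref{cramer} implies that
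\[
(d_i/\lambda_i)^{\frac23}\lec\chi_{|a|}(\xi_i),\qquad\kappa_j^{\frac23}\lec\chi_d(\xi_j).
\]
Taking a geometric mean in \eqref{null2}, we conclude that
\[
\Lambda^2\delta\lec\Lambda^2(\lambda\kappa_j^2)^{\frac13}d_i^{\frac23}\lec\lambda\Lambda^2\left(\frac\Lambda\lambda\right)^{\frac23}\chi_{|a|}(\xi_i)\,\chi_d(\xi_j).
\]
In this region the right-hand side is comparable to the weight in Lemma~\ref{lem_weights}(ii). This completes the last case.
\end{proof}

The main result now follows from the enstrophy balance.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
For almost every $t_0\in(0,T)$ we have $u(t_0)\in H^1$, and the energy inequality holds starting from $t_0$. Fix such a time. By local existence and weak-strong uniqueness (see \cite{RRS}), $u$ coincides with a strong solution on a maximal interval $[t_0,T^*)$. This solution is smooth and belongs to every $H^n$ for $t\in(t_0,T^*)$. If $T^*<\infty$, then $\|\na u(t)\|_{L^2}\to\infty$ as $t\to T^*$.

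Let $s:=2/q-1/2\in[0,1/2]$. We test the vorticity equation with $\omega$ and use $\|\omega\|_{L^2}=\|\na u\|_{L^2}$ and $\|\na\omega\|_{L^2}=\|\Delta u\|_{L^2}$. Proposition~\ref{prop_main} and Young's inequality then give
\[
\begin{split}
\frac12\frac{\mathrm{d}}{\mathrm{d}t}\|\na u\|_{L^2}^2+\|\Delta u\|_{L^2}^2=\int\omega\cdot S\omega&\leq C\|f\|_{\dot H^s}\|\na u\|_{L^2}^{\frac2q}\|\Delta u\|_{L^2}^{2-\frac2q}\\
&\leq\|\Delta u\|_{L^2}^2+C\|f\|_{\dot H^s}^q\|\na u\|_{L^2}^2
\end{split}
\]
on $(t_0,T^*)$. If $T^*\leq T$, then \eqref{hyp} and Gronwall's inequality show that $\|\na u(t)\|_{L^2}$ stays bounded as $t\to T^*$, which is impossible. Hence $T^*>T$. Since $t_0$ can be taken arbitrarily small, $u$ is regular on $\RR^3\times(0,T]$.
\end{proof}

It remains to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{lem_weights}]
For $R\in2^{\ZZ}$ let
\[
A_R:=\{R\leq|\xi|<2R\},\qquad X_R:=\|U\|_{L^2(A_R)},\qquad F_R:=\|\hat f\|_{L^2(A_R)}.
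\]
By \eqref{normal}, there are numbers $\alpha_R\geq0$ with $\sum_R\alpha_R^2\lec1$ such that
\begin{equation}\label{dyadic}
X_R\leq\frac{\alpha_R}{R(1+R)},\qquad F_R\leq F\alpha_RR^{-s}.
\end{equation}
We divide $\Gamma$ into the blocks on which $\xi_k\in A_{N_k}$ for $k=1,2,3$, and we write $N:=\min_kN_k$ and $M:=\max_kN_k$. A block is empty unless the two largest $N_k$ are comparable.

We use the following form of the Cauchy-Schwarz inequality (cf.~\cite{T}). Let $G_k\geq0$ be supported in $A_{N_k}$, and let $\psi\geq0$ be a function on $\Gamma$ such that
\[
\int_Q\psi(\xi_1,-\xi_1-\xi_3,\xi_3)^2\dd\xi_1\leq K^2
\]
for every $\xi_3$ and every cube $Q$ of side $N$. Then
\begin{equation}\label{block}
\int_\Gamma\psi\,G_1(\xi_1)G_2(\xi_2)G_3(\xi_3)\lec K\|G_1\|_{L^2}\|G_2\|_{L^2}\|G_3\|_{L^2}.
\end{equation}
Indeed, if $N=N_1$ or $N=N_2$, then for each $\xi_3$ the frequency $\xi_1$ is confined to a ball of radius $2N$. In this case \eqref{block} follows by applying the Cauchy-Schwarz inequality on the block to $\psi G_3$ and $G_1G_2$. If $N=N_3$, we tile $\RR^3$ by cubes $Q$ of side $N$. When $\xi_1\in Q$, the point $-\xi_2$ lies in the concentric cube $Q^*$ of side $5N$. The same argument bounds the contribution of $Q$ by $K\|G_1\|_{L^2(Q)}\|G_2\|_{L^2(-Q^*)}\|G_3\|_{L^2}$, and summing over $Q$ gives \eqref{block}. The estimate remains valid after any permutation of the three frequencies.

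To prove (i), we may assume that $i=1$. On a block we have $m(\xi_j,\lambda)\leq m(\xi_j,2N)$. By \eqref{m_cond}, we can apply \eqref{block} with $\xi_j$ as the first frequency and with $K\lec N^{3/2}$. Since $\eps U=|\hat f|$, the block contributes at most a constant times
\[
M^2N^{\frac32}F_{N_1}X_{N_2}X_{N_3}.
\]
By \eqref{dyadic}, the sum over the blocks with $N=N_1$ is bounded by a constant times
\[
F\sum_M\sum_{N\leq M}\frac{N^{\frac32-s}}{(1+M)^2}\lec F\sum_M\frac{M^{\frac32-s}}{(1+M)^2}\lec F.
\]
The sum over the blocks with $N=N_3$ is bounded by a constant times
\[
F\sum_N\frac{N^{\frac12}}{1+N}\sum_{N_1\sim N_2}\alpha_{N_1}\alpha_{N_2}\frac{N_1^{1-s}}{1+N_1}\lec F.
\]
The blocks with $N=N_2$ are treated in the same way, and (i) follows.

To prove (ii), we may assume that $(i,j)=(1,2)$. We subdivide each block according to
\[
L_1\leq\nu(\xi_1)<2L_1,\qquad L_2\leq\nu'(\xi_2)<2L_2,\qquad L_1,L_2\in2^{\ZZ},
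\]
and let $\psi$ be the indicator function of these two conditions. Then \eqref{block} applies with $K^2\lec L_1L_2N$. To see this, fix $\xi_3$ and let $\xi_1\in Q$. If $\nu$ and $\nu'$ are the moduli of two different coordinates, then these coordinates of $\xi_1$ lie in intervals of length $4L_1$ and $4L_2$, and the remaining one lies in an interval of length $N$. If $(\nu,\nu')=(|a|,d)$, then $a_1$ and $b_1$ lie in intervals of length $4L_1$ and $N$. They determine $r_2$, and then $c_1$ lies in the union of two intervals of length $4L_2$.

Since $\chi_\nu U=\min\{U,U^{1/3}(|\hat f|/\nu)^{2/3}\}$, H\"older's inequality gives
\[
\sum_{L\in2^{\ZZ}}L^{\frac12}\|\chi_\nu U\|_{L^2(A_R\cap\{L\leq\nu<2L\})}\leq\sum_{L\in2^{\ZZ}}L^{\frac12}\min\left\{X_R,X_R^{\frac13}\left(\frac{F_R}L\right)^{\frac23}\right\}\lec(X_RF_R)^{\frac12},
\]
where we split the last sum at $L=F_R/X_R$. The same bound holds for $\nu'$. By \eqref{dyadic} and $s\in[0,1/2]$,
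\[
R\,(X_RF_R)^{\frac12}\leq F^{\frac12}\beta_R,\qquad\text{where}\quad\beta_R:=\alpha_R\min\{1,R^{\frac14}\}.
\]
After summation in $L_1$ and $L_2$, the block therefore contributes at most a constant times
\[
F\left(\frac{M}{\min\{N_1,N_2\}}\right)^{\frac23}\frac{N^{\frac12}\beta_{N_1}\beta_{N_2}}{1+N_3}.
\]
The sum over the blocks with $N=N_3$ is bounded by a constant times
\[
F\sum_N\frac{N^{\frac12}}{1+N}\sum_{N_1\sim N_2}\alpha_{N_1}\alpha_{N_2}\lec F.
\]
The sum over the blocks with $N=N_1$ or $N=N_2$ is bounded by a constant times
\[
F\sum_NN^{-\frac16}\min\{1,N^{\frac14}\}\sum_M\frac{M^{\frac23}}{1+M}\lec F.
\]
This proves (ii).
\end{proof}

\end{document}
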